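\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\dd}{\,\mathrm d}

\title{Sup-norm estimation of composite functions:\\ minimax rates at every smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
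We study the estimation in sup-norm of a composite function $f\circ G$, where $f:\R\to\R$ and $G:\R^d\to\R$ are unknown and have H\"older smoothness $\gamma$ and $\beta$. Juditsky, Lepski and Tsybakov (2009) proved a lower bound for all $\gamma$ and $\beta$, attained its exponent for $\gamma,\beta\le2$, and left higher smoothness open. We determine the minimax rate, including its logarithmic factor, for all $\gamma,\beta>0$ and $d\ge2$. Their lower bound turns out to be sharp when $d=2$, and in every dimension when the gradient of $G$ is bounded away from zero. For $d\ge3$ and large $\beta$, critical points of $G$ make it too small by a polynomial factor, and the rate is that of an unstructured function of smoothness $2\gamma$. The upper bound rests on the fact that a rough test function that is held fixed at the target point has a smooth conditional expectation. We fix the inner function at its Taylor polynomial, so that the wavelet coefficients of $f\circ G$ become smooth regression functions along the level sets of that polynomial. We then show that any two such families of level sets admit a common kernel with optimal bias and variance. The resulting estimator adapts to $\gamma$ and $\beta$ with no loss in the rate.
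\end{abstract}

\section{Introduction}\label{sec:intro}
A composite function depends on its $d$ arguments through a single nonlinear index, and an estimator should be able to profit from this. We consider functions
\begin{equation}
g(x)=f(G(x)),\qquad f:\R\to\R,\quad G:\R^d\to\R,\quad d\ge2,
\end{equation}
where the outer function $f$ is $\gamma$-H\"older, the inner function $G$ is $\beta$-H\"older, and both are unknown. The model contains single-index models and additive models with an unknown link, and it is the simplest of the compositional classes in the theory of deep networks \citep{HM07,BK19,SH20}. Its integrated risk is well understood. If $G$ is smooth enough, $g$ can be estimated in $L^2$ at the rate for a function of one variable \citep{BB14,SH20}.

Less is known about accuracy at every point. In Gaussian white noise of level $n^{-1/2}$, \citet{JLT09} proved that the sup-norm risk is at least of order
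\begin{equation}\label{eq:jlt}
\rho_n^\circ:=\Bigl(\frac{\log n}n\Bigr)^{1/(2+\kappa^\circ)},\qquad
\kappa^\circ:=\max\Bigl\{\frac{(\beta\vee1)+d-1}{\gamma\beta},\ \frac d\beta\Bigr\},
\end{equation}
for all $\gamma,\beta>0$. They constructed estimators with this exponent for $\gamma,\beta\le2$ and left the extension to higher smoothness open. When $\beta\le2$, the level sets of $G$ can be replaced locally by hyperplanes. When $\beta>2$, an optimal estimator has to follow curved level sets that it does not know. To our knowledge, the minimax rate has remained unknown throughout the region $\beta>\max\{2,\gamma\}$. We determine it here.

\paragraph{The minimax rate} Let
\begin{equation}\label{eq:rate}
\rho_n(\gamma,\beta):=\Bigl(\frac{\log n}n\Bigr)^{1/(2+\kappa)},\qquad
\kappa=\kappa(\gamma,\beta):=\max\Bigl\{\frac{(\beta\vee1)+d-1}{\gamma\beta},\ \frac d\beta,\ \frac d{2\gamma}\Bigr\}.
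\end{equation}
We prove that $\rho_n(\gamma,\beta)$ is the minimax rate for all $\gamma,\beta>0$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). One estimator attains it simultaneously over any compact range of $(\gamma,\beta)$.

\paragraph{Critical points} The third term of $\kappa$ is absent from \eqref{eq:jlt}. It exceeds the other two exactly when
\begin{equation}\label{eq:zone}
d\ge3\qquad\text{and}\qquad\beta>\max\Bigl\{2\gamma,\ \frac{2(d-1)}{d-2}\Bigr\}.
\end{equation}
There the rate is $(\log n/n)^{2\gamma/(4\gamma+d)}$, which is polynomially slower than $\rho_n^\circ$ and does not improve with $\beta$. In sup-norm, composition can therefore at best double the smoothness $\gamma$, and it does not remove the curse of dimensionality. The cause is that level sets shrink to a point at an extremum of $G$. If $|\nabla G|$ is bounded below, the minimax rate is $\rho_n^\circ$ (Theorem~\ref{thm:regular}).

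\paragraph{Freezing at the target point} Our argument has a parallel in the two-stage calibration of \citet{Ohn26}. To calibrate a predictive set at a covariate $x$, that procedure holds the set $A$ of the target $x$ fixed and regresses its coverage on the neighboring covariates. The regression function $x'\mapsto\int_A\mathsf p(y\mid x')\dd y$ inherits the smoothness of the conditional density $\mathsf p$, however irregular $A$ is.

In our setting, $f$ plays the part of the set. At a target point we freeze $G$ at its Taylor polynomial $T$. A wavelet coefficient of $f\circ T$ at a location $x'$ is then the integral of a translate of $f$ against a signed conditional density that depends smoothly on $x'$. If $x'$ moves within a level set of $T$, the translate does not change. The coefficient is thus a smooth regression function on the level set, however rough $f$ is (Proposition~\ref{prop:frozen}). It can be estimated by a polynomial-reproducing average over a patch much wider than the wavelet.

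\paragraph{Common kernels} The polynomial $T$ is unknown and need not be identifiable. We show that, for any two candidate polynomials, there is one kernel with optimal variance whose bias is optimal under both (Theorem~\ref{thm:common}). At each scale, the two families of level sets either stay close or cross. In the first case a single average serves both. In the second, averaging along one family cancels the oscillations attached to the other, and the two contributions can be separated. The estimator compares polynomially many of these kernels.

\paragraph{Related work} The closest work is \citet{JLT09}, to which the first two terms of $\kappa$, the local approximation of $G$ and the need to adapt to it are due. They compare two local structures by convolving the corresponding kernels, a device related to those of \citet{KLP01} and \citet{GL08}; see \citet{LS14} for the single-index model. Such arguments use the fact that convolutions commute. Averages along two curved families of level sets do not commute, and Theorem~\ref{thm:common} takes the place of this property.

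Several of our tools are borrowed. The reduction of a union of models to pairs of models follows \citet{CL04,CL05}, and the selection rule is of the type introduced by \citet{Lep90}. The regularity of wavelet coefficients along a curve was used for the $L^2$ approximation of images by \citet{PM08}. We also use non-stationary phase \citep[Chapter~VIII]{Ste93} and Boolean sums of operators \citep{Gor71}. That compositions can produce narrow spikes, which obstruct uniform recovery, is known for neural networks \citep{BGV23}.

\paragraph{Notation} We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for a closed ball and $D^j$ for the array of partial derivatives of order $j$. For a signed measure $\mu$, we write $\mu(\varphi):=\int\varphi\dd\mu$ and denote its total variation measure by $|\mu|$. The relations $\lesssim$, $\asymp$ and $O(\cdot)$ and the letters $c,C$ involve positive constants. Unless we say otherwise, these depend only on $d$ and on the numbers $L$ and $R$ of Section~\ref{sec:setup}.

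\paragraph{Organization} Section~\ref{sec:setup} describes the model. Section~\ref{sec:scales} decomposes a function into scales and analyzes frozen inner functions. Section~\ref{sec:lower} states the lower bound, and Section~\ref{sec:upper} constructs the estimator. Section~\ref{sec:regular} treats inner functions without critical points and compares the rates with earlier ones. Section~\ref{sec:discussion} lists open questions. All proofs are in the appendices.

\section{Setting and assumptions}\label{sec:setup}
This section defines the composite classes and the local models among which the estimator selects.

\subsection{Observations and composite classes}
We observe
\begin{equation}\label{eq:model}
\mathrm dY(x)=g(x)\dd x+n^{-1/2}\dd W(x),\qquad x\in[-2,2]^d,
\end{equation}
where $W$ is Gaussian white noise. As in \citet{JLT09}, the loss is measured on an interior cube. The risk of an estimator $\hat g$ over a class $\cG$ is
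\[
\cR_n(\hat g,\cG):=\sup_{g\in\cG}\E_g\sup_{x\in[-1,1]^d}|\hat g(x)-g(x)|.
\]
For $\beta>0$ and $\ell:=\lceil\beta\rceil-1$, a function on $\R^k$ belongs to $\cH^\beta_k(L)$ if its partial derivatives of orders $0,\dots,\ell$ are bounded by $L$ and those of order $\ell$ are H\"older continuous with exponent $\beta-\ell$ and constant $L$. Its Taylor polynomial always means the one of degree $\ell$. The composite class is
\[
\cG(\gamma,\beta):=\{f\circ G:\ f\in\cH_1^\gamma(L),\ G\in\cH_d^\beta(L)\}.
\]
We fix $L>0$ and an integer $R\ge2$ and assume that $(\gamma,\beta)\in\Theta:=[1/R,R]^2$. Since $R$ is arbitrary, no pair is excluded.

The smoothness of $g$ without regard to its structure is $\alpha:=\min\{\gamma,\beta,\gamma\beta\}$. Comparing the terms of \eqref{eq:rate} shows that
\begin{equation}\label{eq:trivial}
\kappa=\kappa^\circ=d/\alpha\qquad\text{if }\beta\le\gamma\vee1.
\end{equation}
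In this region $\rho_n$ is the classical rate of \citet{Sto82}. The structure matters when $\beta>\gamma\vee1$, and then $\alpha=\gamma$.

\subsection{Local models}\label{sec:models}
By translation, we describe everything at the target point $0$. A \emph{local model} is a triple $\sa=(\gamma,\beta,T)$, where $(\gamma,\beta)\in\Theta$ and $T$ is a polynomial on $\R^d$ of degree at most $\lceil\beta\rceil-1$, with $T(0)=0$ and coefficients in $[-L,L]$. Its \emph{slope} is $m:=|\nabla T(0)|$.

For $\delta\ge0$, let $\cG_\delta(\sa)$ consist of the functions $f\circ G$ with $f\in\cH_1^\gamma(L)$ and $G\in\cH_d^\beta(L)$ such that each coefficient of the Taylor polynomial of $G-G(0)$ at $0$ is within $\delta$ of the corresponding coefficient of $T$. Given such a representation of $g$, its \emph{frozen version} is
\[
g^T(x):=f\bigl(G(0)+T(x)\bigr).
\]

\section{The scale decomposition and frozen inner functions}\label{sec:scales}
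The difference $g-g^T$ is small only near the target. Its fine-scale components can be small on a much larger ball, and we therefore freeze one scale at a time.

\subsection{Wavelet coefficients and the freezing error}
We fix the constants
\begin{equation}\label{eq:constants}
\eta:=\frac1{30dR^2},\qquad N:=\frac R\eta,\qquad M:=(N+R+1)R,
\end{equation}
and a $C^\infty$ kernel $K$ supported in $B(0,1/2)$, with integral one and vanishing moments of orders $1,\dots,M$. The function $\psi:=K-2^{-d}K(\cdot/2)$ is supported in the unit ball and is orthogonal to polynomials of degree at most $M$. For $w>0$, let
\[
K_wg(x):=\int g(x+wz)K(z)\dd z,\qquad
\Delta_wg(x):=\int g(x+wz)\psi(z)\dd z .
\]
Since $\Delta_w=K_w-K_{2w}$, every continuous $g$ and every $h>0$ satisfy
\begin{equation}\label{eq:LP}
g(0)=K_hg(0)+\sum_{w\in\{h/2,\,h/4,\,\dots\}}\Delta_wg(0).
\end{equation}

\begin{lemma}[Size of the coefficients]\label{lem:size}
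Let $\sa=(\gamma,\beta,T)$ have slope $m$, and let $g\in\cG_\delta(\sa)$ and $w\le1$. Then
\[
|\Delta_wg(x)|\lesssim w^\alpha\quad(x\in\R^d),\qquad
|\Delta_wg^T(x)|\lesssim\{w(m+|x|+w)\}^\gamma\quad(|x|\le1).
\]
\end{lemma}

\begin{lemma}[Freezing error]\label{lem:freeze}
Let $\beta>\gamma\vee1$ and $g\in\cG_\delta(\gamma,\beta,T)$. If $w\le b\le1/16$ and $\delta\le b^\beta$, then
\[
\sup_{|x|\le15b}|\Delta_wg(x)-\Delta_wg^T(x)|\lesssim
\begin{cases}
b^{\beta\gamma},&\gamma\le1,\\
w^{\gamma-1}b^\beta+w^\beta,&\gamma>1.
\end{cases}
\]
\end{lemma}

\subsection{Regression along a level set}\label{sec:level}
Suppose that $m>0$, and use orthonormal coordinates $x=(x',x_d)$ whose last axis points along $\nabla T(0)$. Within a distance of order $m$ from the target, the level sets of $T$ are graphs over $x'$. The next proposition records this and separates the two ways in which $\Delta_wg^T(x)$ depends on $x$: slowly through the location, and rapidly through the level $T(x)$.

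\begin{proposition}[Smoothness at a frozen level]\label{prop:frozen}
There is a constant $c_0\in(0,1)$ such that the following hold for every local model $\sa=(\gamma,\beta,T)$ with slope $m>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a smooth map $X(x',s)\in\R^d$, defined for $|x'|\le c_0m$ and $|s|\le2c_0m$, whose first $d-1$ coordinates are $x'$, whose differential at $0$ is the identity, and which satisfies
\[
T(X(x',s))=ms,\qquad|X(x',s)|\le5(|x'|+|s|),\qquad|D^jX|\lesssim m^{1-j}\quad(1\le j\le N+2).
\]
Each $x\in B(0,c_0m)$ equals $X(x',s)$ for some $|s|\le2|x|$. On this ball, $|D^j(T/m)|\lesssim m^{1-j}$ for $j\ge1$.
\item Let $g\in\cG_\delta(\sa)$ and $w\le c_0m$. There are smooth functions $\Psi_0,\dots,\Psi_N$ of $(y,\zeta)\in B(0,c_0)\times\R$ such that
\[
\Delta_wg^T(x)=\Psi_0\Bigl(\frac xm,\frac{T(x)}{mw}\Bigr)\qquad(|x|\le c_0m),
\]
$\partial_\zeta\Psi_k=\Psi_{k-1}$ for $1\le k\le N$, and $|D^j\Psi_k|\lesssim(mw)^\gamma$ for $0\le j,k\le N$.
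\end{enumerate}
\end{proposition}

The number $N$ of derivatives in $y$ is not limited by the smoothness of $f$. This is the counterpart of the smoothness of the coverage of a fixed set in \citet{Ohn26}. The bounded primitives $\Psi_1,\dots,\Psi_N$ express that the coefficient oscillates across the level sets.

We say that a function $\chi$ supported in the unit ball of $\R^{d-1}$ \emph{reproduces at} $\xi_0$ if $\int P\chi=P(\xi_0)$ for all polynomials $P$ of degree less than $N$.

\begin{corollary}[Averages along a level set]\label{cor:leaf}
Let $g\in\cG_\delta(\sa)$, $w\le r\le c_0m/15$, $|s|\le2r$ and $|\xi_0|\le1$, and let $\chi$ reproduce at $\xi_0$. Then
\[
\Bigl|\int\Delta_wg^T\bigl(X(r\xi,s)\bigr)\chi(\xi)\dd\xi-\Delta_wg^T\bigl(X(r\xi_0,s)\bigr)\Bigr|
\lesssim\|\chi\|_1\,(mw)^\gamma\Bigl(\frac rm\Bigr)^N.
\]
\end{corollary}

The average in Corollary~\ref{cor:leaf} draws on a curved slab of volume of order $wr^{d-1}$, whereas a single coefficient draws on a ball of volume of order $w^d$. This is the source of the gain over the classical rate.

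\section{The lower bound}\label{sec:lower}
Each term of $\kappa$ corresponds to a way of changing a composite function by an amount $t$ on a set of small volume.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
For all $\gamma,\beta,L>0$ and $d\ge2$, there is a constant $c>0$, depending on these numbers, such that, for all sufficiently large $n$,
\[
\inf_{\hat g}\cR_n\bigl(\hat g,\cG(\gamma,\beta)\bigr)\ge c\,\rho_n(\gamma,\beta).
\]
\end{theorem}

Let $\lambda:=t^{1/\gamma}$, and let $f$ be a bump of height $t$ and width $\lambda$. If $\beta>1$ and $G$ is nearly linear, then $g$ is a ridge, which a change of $G$ can displace over a patch of radius $\lambda^{1/\beta}$. This affects a volume $\lambda^{1+(d-1)/\beta}$. A bump in $G$ under a nearly linear outer function affects a volume $t^{d/\beta}$. These two mechanisms give the bound \eqref{eq:jlt} of \citet{JLT09}. For the third term, we place the bump of $f$ at the value of a nondegenerate minimum of $G$. Then $g$ is a spike of height $t$ and volume $\lambda^{d/2}$.

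\begin{remark}[Additive inner functions]\label{rem:additive}
The inner functions in the third construction are infinitely differentiable and additive. The lower bound $(\log n/n)^{2\gamma/(4\gamma+d)}$ therefore holds already for the functions $f(G_1(x_1)+\dots+G_d(x_d))$, whose $L^2$ rate does not depend on $d$ \citep{HM07,SH20}.
\end{remark}

\section{Minimax optimal estimation along frozen level sets}\label{sec:upper}
If the local model were known, we could estimate the terms of \eqref{eq:LP} by the averages of Corollary~\ref{cor:leaf}. To select a model from the data, we need averages that are valid under two models at once.

\subsection{Common kernels}
\begin{theorem}[Common kernel]\label{thm:common}
There are constants $C,t_0>0$ with the following property. Let $\sa_i=(\gamma_i,\beta_i,T_i)$, $i=1,2$, be local models, let $0<t\le t_0$, and set
\[
\kappa:=\max_{i=1,2}\kappa(\gamma_i,\beta_i),\qquad h:=t^{\kappa/d},\qquad\delta:=h^R.
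\]
Then there is a function $\nu$, supported in the unit ball, such that $\|\nu\|_2^2+\|\nu\|_\infty\le Ct^{-\kappa}$ and
\[
\Bigl|\int\nu g-g(0)\Bigr|\le Ct\qquad\text{for all }g\in\cG_\delta(\sa_1)\cup\cG_\delta(\sa_2).
\]
\end{theorem}

No relation between $T_1$ and $T_2$ is assumed. Their level sets may be tangent to any order, and either slope may vanish.

The kernel is built scale by scale. A model whose coefficients at a given scale are below the required accuracy is ignored at that scale. The inequality $\kappa\ge d/(2\gamma)$ guarantees that any other model has a slope much larger than the radius of the patch, so that Proposition~\ref{prop:frozen} applies. If both models matter and $T_2$ varies little on the level set of $T_1$, we average along that level set. If $T_2$ varies a lot, we average over a part of the level set where $T_2$ has no stationary point, and extrapolate to the target. This keeps the coefficient of the first model and cancels that of the second. A correction along the level set of $T_2$ then restores the second.

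\subsection{The procedure}
Let $L':=2\sqrt d\,L$. Let $\mathcal A_n$ be the set of local models, defined with $L'$ in place of $L$, in which $\gamma$ and $\beta$ belong to $\{1/R+j/\log n:j=0,1,\dots\}$ and the coefficients of $T$ are multiples of $n^{-R}$. For $\sa=(\gamma,\beta,T)$ we write $t_{\sa}:=\rho_n(\gamma,\beta)$. For $\sa,\sa'\in\mathcal A_n$ with $t_{\sa}\le t_{\sa'}$, let $\nu_{\sa,\sa'}$ be the kernel of Theorem~\ref{thm:common} for these two models, with the constant $L'$ and with $t=t_{\sa'}$. Let $\mathcal X_n$ be a grid of mesh $n^{-R^2}$ in $[-1,1]^d$.

\begin{algo}[Selection among frozen models]\label{alg}
The input is the observation $Y$ and a threshold constant $A$. At each $x\in\mathcal X_n$:
\begin{enumerate}
\item Compute $Z_{\sa,\sa'}(x):=\int\nu_{\sa,\sa'}(y-x)\dd Y(y)$ for all pairs with $t_{\sa}\le t_{\sa'}$.
\item For each $\sa\in\mathcal A_n$, form the interval
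\[
I_{\sa}(x):=\bigcap_{\sa':\,t_{\sa'}\ge t_{\sa}}\bigl[Z_{\sa,\sa'}(x)-At_{\sa'},\ Z_{\sa,\sa'}(x)+At_{\sa'}\bigr].
\]
\item Among the models with $I_{\sa}(x)\ne\emptyset$, take one with the smallest $t_{\sa}$, breaking ties in a fixed order. Let $\hat g(x)$ be the midpoint of its interval, clipped to $[-L,L]$. If all intervals are empty, let $\hat g(x):=0$.
\end{enumerate}
At the other points of $[-1,1]^d$, the output $\hat g$ takes its value at a nearest grid point.
\end{algo}

\subsection{Theory of Algorithm~\ref{alg}}
The algorithm uses polynomially many linear statistics. One event therefore controls all of their noise terms at the cost of a factor $(\log n)^{1/2}$, which the lower bound shows to be necessary.

\begin{theorem}[Adaptive upper bound]\label{thm:upper}
There are constants $A$, $C$ and $n_0$, depending only on $d$, $L$ and $R$, such that the output of Algorithm~\ref{alg} satisfies
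\[
\cR_n\bigl(\hat g,\cG(\gamma,\beta)\bigr)\le C\rho_n(\gamma,\beta)\qquad\text{for all }n\ge n_0\text{ and all }(\gamma,\beta)\in\Theta.
\]
\end{theorem}

Together with Theorem~\ref{thm:lower}, this gives
\[
\inf_{\hat g}\cR_n\bigl(\hat g,\cG(\gamma,\beta)\bigr)\asymp\rho_n(\gamma,\beta)
\]
for each $\gamma,\beta>0$ and $d\ge2$, with constants that depend on $\gamma$, $\beta$, $d$ and $L$.

\begin{remark}[Random design regression]\label{rem:regression}
Theorems~\ref{thm:lower} and~\ref{thm:upper} also hold for $n$ independent observations $Y_i=g(U_i)+\varepsilon_i$, where $U_i$ is uniform on $[-2,2]^d$ and $\varepsilon_i$ is standard normal and independent of $U_i$. The statistics of Step~1 become $4^dn^{-1}\sum_i\nu_{\sa,\sa'}(U_i-x)Y_i$. Appendix~\ref{app:regression} gives the two changes to the proofs.
\end{remark}

\section{Regular inner functions and existing guarantees}\label{sec:regular}
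The third construction in the lower bound needs a critical point of $G$. We show that critical points are the only reason why \eqref{eq:jlt} fails to be sharp, and we then compare the rates.

\subsection{Inner functions without critical points}
For $\beta>1$ and $\underline m>0$, let $\cG^{\rm reg}(\gamma,\beta,\underline m)$ consist of the functions $f\circ G$ with $f\in\cH_1^\gamma(L)$, $G\in\cH_d^\beta(L)$ and $|\nabla G|\ge\underline m$ on $[-1,1]^d$.

\begin{theorem}[The rate without critical points]\label{thm:regular}
Let $\gamma>0$ and $\beta>1$. For every sufficiently small $\underline m>0$ and all sufficiently large $n$,
\[
\inf_{\hat g}\cR_n\bigl(\hat g,\cG^{\rm reg}(\gamma,\beta,\underline m)\bigr)\asymp\rho_n^\circ,
\]
with constants that depend on $\gamma$, $\beta$, $d$, $L$ and $\underline m$.
\end{theorem}

\subsection{Existing guarantees}
For $\beI need to finish this sentence carefully: for $\beta>\max\{2,\gamma\}$, earlier results give two upper bounds. One applies the estimator of \citet{JLT09} with the smoothness $(\gamma\wedge2,2)$, and the other ignores the structure and uses the smoothness $\gamma$. Table~\ref{tab} compares the better of the two with the earlier lower bound and with the minimax rate. In the rows that satisfy \eqref{eq:zone}, neither earlier bound is sharp. The last column shows the $L^2$ exponent $\min\{\gamma/(2\gamma+1),\beta/(2\beta+d)\}$, which is attainable for $\gamma\ge1$ up to logarithmic factors \citep{BB14,SH20}.

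\begin{table}[ht]
\centering
\caption{Exponents of $\log n/n$ in the sup-norm bounds, and the $L^2$ exponent. A larger exponent means a faster rate.}\label{tab}
\begin{tabular}{lcccc}
\toprule
$(d,\gamma,\beta)$ & earlier upper bound & minimax rate & earlier lower bound & $L^2$\\
\midrule
$(2,1,4)$ & $2/7$ & $4/13$ & $4/13$ & $1/3$\\
$(2,3,6)$ & $3/8$ & $18/43$ & $18/43$ & $3/7$\\
$(3,1,8)$ & $1/4$ & $2/7$ & $4/13$ & $1/3$\\
$(4,3,12)$ & $3/10$ & $3/8$ & $12/29$ & $3/7$\\
$(10,1,20)$ & $2/15$ & $1/7$ & $20/69$ & $1/3$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}\label{sec:discussion}
The sup-norm rate for composite functions is set by three perturbations: a displaced ridge, a bump in the inner function and a spike at one of its extrema. Nothing else contributes. In particular, neither the curvature of the level sets nor ignorance of them or of the smoothness changes the rate. We close with three questions that our proofs do not answer.

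\paragraph{Several indices} If $G$ takes values in $\R^k$, the volume of the set on which $G$ is nearly constant depends on the singularities of a map, and not only on the size of one gradient. We do not know the rate in this case or for deeper compositions.

\paragraph{Unknown design} The kernels of Theorem~\ref{thm:common} cancel contributions against Lebesgue measure. In regression with a rough and unknown design density, these cancellations would have to be achieved with the empirical design.

\paragraph{Computation} The number of statistics in Algorithm~\ref{alg} is a polynomial in $n$ of large degree, and the constants in \eqref{eq:constants} were chosen for convenience. A practical procedure with the same guarantee remains to be found.

\appendix

\section{Proofs for Section~\ref{sec:scales}}
In this appendix we replace $f$ by $f(G(0)+\cdot)$ and $G$ by $G-G(0)$. Then $G(0)=0$ and $g^T=f\circ T$, and the bounds on $f$ and on the derivatives of $G$ are unchanged.

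\subsection{Proof of Lemma~\ref{lem:size}}
Let $P$ be the Taylor polynomial of $G$ at $x$, and let $F$ be that of $f$ at $G(x)$. On $B(x,w)$ we have $|G-G(x)|\lesssim w^{\beta\wedge1}$ and $|G-P|\lesssim w^\beta$. Since $F$ has bounded coefficients,
\begin{equation}\label{eq:approx}
|f\circ G-F\circ P|\le|f\circ G-F\circ G|+|F\circ G-F\circ P|\lesssim w^{\gamma(\beta\wedge1)}+w^\beta\lesssim w^\alpha
\end{equation}
on $B(x,w)$. The polynomial $F\circ P$ has degree at most $R^2\le M$ and is annihilated by $\Delta_w$. This gives the first bound.

For the second, let $F$ be the Taylor polynomial of $f$ at $T(x)$. On $B(x,w)$ we have $|\nabla T|\lesssim m+|x|+w$, and hence $|f\circ T-F\circ T|\lesssim\{w(m+|x|+w)\}^\gamma$. The polynomial $F\circ T$ is again annihilated by $\Delta_w$. \qed

\subsection{Proof of Lemma~\ref{lem:freeze}}
Let $e:=G-T$ and $|x|\le15b$. On $B(x,w)\subset B(0,16b)$ we have $|e|\lesssim b^\beta+\delta\lesssim b^\beta$. If $\gamma\le1$, then $|g-g^T|\le L|e|^\gamma$, and the claim follows.

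Let $\gamma>1$. We write
\[
g-g^T=\int_0^1e\cdot f'(T+\theta e)\dd\theta
\]
and fix $\theta$. We have $f'\in\cH_1^{\gamma-1}(L)$, and $T+\theta e=(1-\theta)T+\theta G$ has bounded $\beta$-H\"older norm on the unit ball. The argument for \eqref{eq:approx} therefore gives a polynomial $P_\theta$ of degree at most $R^2$ with $|f'(T+\theta e)-P_\theta|\lesssim w^{\gamma-1}$ on $B(x,w)$. In particular, $|P_\theta|\lesssim1$ there. The Taylor polynomial $P_e$ of $e$ at $x$, of degree $\lceil\beta\rceil-1$, satisfies $|e-P_e|\lesssim w^\beta$ on $B(x,w)$. Thus
\[
|e\cdot f'(T+\theta e)-P_eP_\theta|\le|e|\,|f'(T+\theta e)-P_\theta|+|e-P_e|\,|P_\theta|\lesssim b^\beta w^{\gamma-1}+w^\beta
\]
on $B(x,w)$. Since $P_eP_\theta$ has degree at most $R^2+R\le M$, applying $\Delta_w$ and integrating over $\theta$ completes the proof. \qed

\subsection{Proofs of Proposition~\ref{prop:frozen} and Corollary~\ref{cor:leaf}}
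\emph{Step 1: rescaling.} Let $S(y):=T(my)/m^2$. Then $S(0)=0$, and $\nabla S(0)$ is the last coordinate vector. The coefficients of $S$ of degree $j\ge2$ are $m^{j-2}$ times those of $T$, and they are bounded because $m\le\sqrt d\,L$. Hence there is a constant $c_0\in(0,1)$ such that
\begin{equation}\label{eq:S}
\partial_dS\ge\tfrac12,\qquad|\nabla S|\le2\qquad\text{on }B(0,10c_0).
\end{equation}
All derivatives of $S$ are bounded on this ball. This gives the bound on $D^j(T/m)$.

\emph{Step 2: the level sets.} Let $|y'|\le c_0$ and $|s|\le2c_0$. By \eqref{eq:S}, $|S(y',0)|\le2|y'|$, and the equation $S(y',y_d)=s$ has a solution $y_d=\Gamma(y',s)$ with $|\Gamma(y',s)|\le2|s|+4|y'|$. It is the only solution with $(y',y_d)\in B(0,10c_0)$. By the implicit function theorem, $\Gamma$ is smooth and its derivatives up to order $N+2$ are bounded. The map
\[
X(x',s):=\bigl(x',\,m\Gamma(x'/m,s/m)\bigr)
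\]
has the properties in (i). Indeed, by uniqueness, each $x\in B(0,c_0m)$ equals $X(x',T(x)/m)$, and $|T(x)|/m\le2|x|$ by \eqref{eq:S}.

\emph{Step 3: a smooth conditional density.} Let $\omega:=w/m\le c_0$. For $|y|\le c_0$ and $|z|\le2$, set
\[
V(y,z):=\frac{S(y+\omega z)-S(y)}\omega .
\]
This is a polynomial in $(y,z)$ with coefficients bounded uniformly in $\omega$, and $\partial_{z_d}V\ge1/2$ by \eqref{eq:S}. Therefore $z\mapsto(z',V(y,z))$ is a diffeomorphism on $\{|z|<2\}$. Write its inverse as $(z',v)\mapsto Z(y,z',v)$. The image of the signed measure $\psi(z)\dd z$ under $V(y,\cdot)$ has the density
\[
\mathsf p(v\mid y)=\int\frac{\psi(Z(y,z',v))}{\partial_{z_d}V(y,Z(y,z',v))}\dd z',
\]
where the integrand is zero if $Z$ is undefined. Since $\psi$ is smooth and vanishes outside the unit ball, $\mathsf p$ is smooth in $(v,y)$ and vanishes for $|v|>2$. Its derivatives up to order $N$ are bounded. For $k\le N+R$, the polynomial $V(y,\cdot)^k$ has degree at most $M$, so that
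\begin{equation}\label{eq:moments}
\int v^k\,\mathsf p(v\mid y)\dd v=\int V(y,z)^k\psi(z)\dd z=0 .
\end{equation}
Differentiation in $y$ and integration by parts in $v$ show that all derivatives of $\mathsf p$ have the same vanishing moments.

\emph{Step 4: the frozen test function.} Let $a:=mw$, let $f_0:=f$, let $f_k$ be a primitive of $f_{k-1}$, and define
\[
\Psi_k(y,\zeta):=a^{-k}\int f_k(a\zeta+av)\,\mathsf p(v\mid y)\dd v
=a^{-k}\int f_k(av)\,\mathsf p(v-\zeta\mid y)\dd v .
\]
The first form gives $\partial_\zeta\Psi_k=\Psi_{k-1}$. It also gives the representation of $\Delta_wg^T$, because $T(x+wz)=T(x)+aV(x/m,z)$. In the second form the function $f_k(a\,\cdot)$ is fixed, and all derivatives in $(y,\zeta)$ fall on $\mathsf p$. For $|v-\zeta|\le2$, the value $f_k(av)$ differs from a polynomial in $v$ of degree $\lceil\gamma\rceil-1+k$ by $O(a^{\gamma+k})$. By \eqref{eq:moments}, that polynomial does not contribute. Hence $|D^j\Psi_k|\lesssim a^\gamma$, which proves (ii).

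\emph{Step 5: the corollary.} For $|\xi|\le1$ we have $|X(r\xi,s)|\le15r\le c_0m$, and
\[
\Delta_wg^T(X(r\xi,s))=\Psi_0\bigl(X(r\xi,s)/m,\ s/w\bigr).
\]
The second argument does not depend on $\xi$, and the derivatives of order $j\ge1$ of the first are $O((r/m)^j)$. By the chain rule, the derivatives of order $N$ in $\xi$ of the right-hand side are $O((mw)^\gamma(r/m)^N)$. Taylor's formula at $\xi_0$ and the reproducing property give the claim. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Constants in this appendix may depend on $\gamma$ and $\beta$. Let $\kappa_1,\kappa_2,\kappa_3$ be the three terms in \eqref{eq:rate}, in that order.

\emph{Step 1: reduction.} For each $k\in\{1,2,3\}$ and each sufficiently small $t>0$, we construct a radius $\varrho\lesssim t^c$ and functions $g_0,\dots,g_J\in\cG(\gamma,\beta)$. Given $\varrho$, let $z_1,\dots,z_J$ be points of $\{0\}\times[-\frac12,\frac12]^{d-1}$ at mutual distances greater than $2\varrho$, with $J\gtrsim1/\varrho$. The functions will satisfy, for $1\le j\le J$,
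\begin{equation}\label{eq:hyp}
g_j=g_0\text{ off }B(z_j,\varrho),\qquad|g_j(z_j)-g_0(z_j)|\ge ct,\qquad\|g_j-g_0\|_2^2\le Ct^{2+\kappa_k}.
\end{equation}
They are then $ct$-separated in the sup-norm on $[-1,1]^d$.

We use Theorem~2.5 of \citet{Tsy09} in the following form. Suppose that $J+1\ge3$ hypotheses are at mutual distances at least $2\epsilon$, and that the Kullback--Leibler divergence of each from the zeroth is at most $(\log J)/10$. Then every estimator errs by at least $\epsilon$, with probability at least an absolute positive constant, under one of the hypotheses. In the model \eqref{eq:model}, the divergence is $n\|g_j-g_0\|_2^2/2$. Choose $k$ with $\kappa_k=\kappa$, and let $t=c_*\rho_n(\gamma,\beta)$ with $c_*\le1$. The divergence is then at most $Cc_*^2\log n$, while $\log J\ge c\log n$ for large $n$. A small $c_*$ yields the theorem.

It remains to construct the hypotheses. Let $\phi:\R\to[0,1]$ be $C^\infty$, supported in $(-1,1)$ and equal to one near $0$. Let $c_1\le1$ be a small constant, and set
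\[
\lambda:=t^{1/\gamma},\qquad f_*(u):=c_2t\,\phi\Bigl(\frac u{c_1\lambda}\Bigr),\qquad
G_0(x):=\begin{cases}c_1\sin x_1,&\beta>1,\\0,&\beta\le1.\end{cases}
\]
By scaling, the inner functions below belong to $\cH_d^\beta(L)$ if $c_1$ is small enough, and $f_*\in\cH_1^\gamma(L)$ if $c_2$ is then chosen small enough.

\emph{Step 2: the term $\kappa_1$.} Let $\varrho:=\lambda^{1/\beta}$, $G_j:=G_0+c_1\lambda\phi(|\cdot-z_j|/\varrho)$ for $j\ge1$, and $g_j:=f_*\circ G_j$ for $j\ge0$. Then $g_0(z_j)=c_2t$, $g_j(z_j)=0$ and $|g_j-g_0|\le c_2t$. If $\beta\le1$, the difference is supported on a volume $O(\varrho^d)=O(t^{\kappa_1})$. If $\beta>1$, it also vanishes unless $|G_0|<2c_1\lambda$, which on $B(z_j,\varrho)$ forces $|x_1|\lesssim\lambda$. The volume is then $O(\lambda\varrho^{d-1})=O(t^{\kappa_1})$. Hence \eqref{eq:hyp} holds.

\emph{Step 3: the term $\kappa_2$.} Let $\varrho:=t^{1/\beta}$, $G_j:=G_0+c_1t\phi(|\cdot-z_j|/\varrho)$ for $j\ge1$, and $g_j:=c_1\sin G_j$ for $j\ge0$. Then $|g_j-g_0|\le t$ and $g_j(z_j)-g_0(z_j)=c_1\sin(c_1t)$. Since $\varrho^d=t^{\kappa_2}$, \eqref{eq:hyp} holds.

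\emph{Step 4: the term $\kappa_3$.} Let $\varrho:=(2d\lambda)^{1/2}$, $g_0:=0$, and $g_j:=f_*\circ G_j$ with
\[
G_j(x):=c_1\sum_{i=1}^d\frac{(x_i-z_{j,i})^2}{1+(x_i-z_{j,i})^2}.
\]
Then $g_j(z_j)=c_2t$ and $0\le g_j\le c_2t$. If $g_j(x)\ne0$, each summand is less than $\lambda\le1/2$. Hence $(x_i-z_{j,i})^2<2\lambda$ for all $i$, and $x\in B(z_j,\varrho)$. Since $\varrho^d\lesssim t^{\kappa_3}$, \eqref{eq:hyp} holds. The argument of Step~1 with $k=3$ also proves Remark~\ref{rem:additive}. \qed

\section{Proofs for Section~\ref{sec:upper}}
\subsection{Choice of the radii}\label{app:radii}
We work in the setting of Theorem~\ref{thm:common}. Let $\lambda_i:=t^{1/\gamma_i}$. To each scale $w\in\{h/2,h/4,\dots\}$ we attach a weight, an accuracy and a radius:
\begin{equation}\label{eq:radii}
\sigma_w:=\max\Bigl\{\frac wh,\ \frac w{\lambda_1}\wedge\frac{\lambda_1}w,\ \frac w{\lambda_2}\wedge\frac{\lambda_2}w\Bigr\}^{\eta},\qquad
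\tau_w:=t\sigma_w,\qquad
r_w:=\Bigl(\frac{h^d}{w\sigma_w^2}\Bigr)^{1/(d-1)}.
\end{equation}
We have $\sigma_w\le1$ and $r_w\ge h$, and summing geometric series gives $\sum_w\sigma_w\lesssim1$. When $w$ is fixed, we write $\sigma$, $\tau$ and $r$.

Let $m_i$ be the slope of $\sa_i$. We call $\sa_i$ \emph{active} at the scale $w$ if $\beta_i>\gamma_i\vee1$ and $w\ge\lambda_i$. Define
\[
\Lambda_i:=\begin{cases}m_iw/\tau^{1/\gamma_i},&\sa_i\text{ active},\\0,&\text{otherwise},\end{cases}
\qquad b_i:=r\,(\Lambda_i\vee1)^{2\eta}.
\]
For an active model, the amplitude in Proposition~\ref{prop:frozen} is $(m_iw)^{\gamma_i}=\tau\Lambda_i^{\gamma_i}$.

\begin{lemma}[Admissibility of the radii]\label{lem:radii}
If $t_0$ is small enough, the following hold for each scale $w$, each $i$ and all $g\in\cG_\delta(\sa_i)$.
\begin{enumerate}[label=(\roman*)]
\item If $\sa_i$ is active, then $b_i\le1/16$ and $|\Delta_wg-\Delta_wg^{T_i}|\lesssim\tau$ on $B(0,15b_i)$.
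\item If $\Lambda_i\ge1$, then $b_i/m_i\le\min\{(w/m_i)^\eta,\ \Lambda_i^{-\eta}\}$.
\item $|\Delta_wg|\lesssim(1+\Lambda_i)^{\gamma_i}\tau$ on $B(0,15r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$.

\emph{Step 1: inactive models.} Only (iii) needs a proof. If $\beta\le\gamma\vee1$, then $h^\alpha\le t$ by \eqref{eq:trivial}, and Lemma~\ref{lem:size} gives $|\Delta_wg|\lesssim t(w/h)^\alpha$. Otherwise $w<\lambda$, and it gives $|\Delta_wg|\lesssim w^\gamma=t(w/\lambda)^\gamma$. Both bounds are at most $\tau$, since $\eta\le R^{-2}\le\alpha\le\gamma$.

From now on the model is active. Let $u:=w/\lambda\ge1$ and $v:=h/w\ge2$, so that $\sigma^{-1}\le(u\wedge v)^\eta$. The three terms of $\kappa$ give, in this order,
\begin{equation}\label{eq:three}
h^d\le\lambda^{1+(d-1)/\beta},\qquad h^\beta\le t,\qquad h^2\le\lambda .
\end{equation}

\emph{Step 2: proof of (i).} This step uses only the first two inequalities in \eqref{eq:three}. Let $r_0(w):=(h^d/w)^{1/(d-1)}$. We have $r\le r_0(w)u^{2\eta}$ and $\Lambda=mu\sigma^{-1/\gamma}\lesssim u^2$. Therefore
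\begin{equation}\label{eq:b}
b\lesssim r_0(w)u^{6\eta},\qquad r_0(w)\le\lambda^{1/\beta}u^{-1/(d-1)},\qquad b\lesssim\lambda^{1/\beta}\le\lambda^{1/R}.
\end{equation}
In particular, $b\le1/16$ if $t_0$ is small. Since $w\le h\le b$ and $\delta\le h^\beta\le b^\beta$, Lemma~\ref{lem:freeze} applies.

If $\gamma\le1$, then \eqref{eq:b} and $\beta\gamma\ge1/R$ give
\[
b^{\beta\gamma}\lesssim t\,u^{-\beta\gamma(1/d-6\eta)}\le tu^{-\eta}\le\tau .
\]
Let $\gamma>1$. First, $w^\beta\le tv^{-\beta}\le\tau$. Next, we bound $E(w):=w^{\gamma-1}r_0(w)^\beta$ in two ways. By \eqref{eq:b},
\begin{equation}\label{eq:E1}
E(w)\le t\,u^{\gamma-1-1/d}.
\end{equation}
For the second bound, note that $E(\lambda)\le t$. Since $h\le t^{1/\beta}\le\lambda^{1/R}\le(\lambda/h)^{1/R}$, we also have $E(h)=h^{\gamma-1+\beta}\le t(\lambda/h)^{(\gamma-1)/R}$. As $\log E(w)$ is affine in $\log w$ and $\lambda\le w\le h$, it follows that
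\begin{equation}\label{eq:E2}
E(w)\le t\,u^{-(\gamma-1)/R}.
\end{equation}
The geometric mean of \eqref{eq:E1} and \eqref{eq:E2}, with weights $1/(R+1)$ and $R/(R+1)$, is $E(w)\le tu^{-1/(d(R+1))}$. By \eqref{eq:b} and the value of $\eta$,
\[
w^{\gamma-1}b^\beta\lesssim t\,u^{6\eta R-1/(d(R+1))}\le tu^{-\eta}\le\tau .
\]
This proves (i).

\emph{Step 3: the critical slope.} Let $m_*:=\tau^{1/\gamma}/w$, so that $m=\Lambda m_*$. We claim that
\begin{equation}\label{eq:mstar}
w\le m_*,\qquad r\le m_*^{1-\eta}w^\eta .
\end{equation}
The first inequality holds because $w/m_*=(h^2/\lambda)v^{-2}\sigma^{-1/\gamma}\le v^{-2+\eta R}\le1$. For the second, we substitute $r=hv^{1/(d-1)}\sigma^{-2/(d-1)}$ and obtain
\[
\frac r{m_*^{1-\eta}w^\eta}
=\Bigl(\frac{h^2}\lambda\Bigr)^{1-\eta}v^{\frac1{d-1}-1+2\eta}\,\sigma^{-\frac2{d-1}-\frac{1-\eta}\gamma}
\le\Bigl[\Bigl(\frac{h^2}\lambda\Bigr)^{1/2}v^{\frac1{d-1}-1}\Bigr]v^{\eta(4+R)}.
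\]
If $d\ge3$, the bracket is at most $v^{-1/2}$. If $d=2$, then $h^2/\lambda\le\lambda^{1/\beta}$ by \eqref{eq:three}, and $\lambda\le1/v$, so the bracket is at most $v^{-1/(2R)}$. Since $\eta(4+R)\le1/(2R)$, \eqref{eq:mstar} follows in both cases.

\emph{Step 4: proof of (ii) and (iii).} If $\Lambda\ge1$, then \eqref{eq:mstar} gives $b\le\Lambda^{2\eta}m_*^{1-\eta}w^\eta\le m^{1-\eta}w^\eta$ and $w/m\le1/\Lambda$. This is (ii). By \eqref{eq:mstar} we also have $w\le r\le m_*$. On $B(0,15r)$, Lemma~\ref{lem:size} therefore gives
\[
|\Delta_wg^T|\lesssim\{wm_*(1+\Lambda)\}^\gamma=(1+\Lambda)^\gamma\tau .
\]
Adding the freezing error from (i) proves (iii).
\end{proof}

\subsection{A common average at one scale}
\begin{lemma}[Common average]\label{lem:average}
For each scale $w$ there is a signed measure $\mu_w$, supported in $B(0,15/16)$, such that
\begin{equation}\label{eq:growth}
|\mu_w|(\R^d)\lesssim1,\qquad\sup_{y\in\R^d}|\mu_w|(B(y,w))\lesssim(w/r_w)^{d-1},
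\end{equation}
and
\begin{equation}\label{eq:bias}
|\mu_w(\Delta_wg)-\Delta_wg(0)|\lesssim\tau_w\qquad\text{for all }g\in\cG_\delta(\sa_1)\cup\cG_\delta(\sa_2).
\end{equation}
If neither model is active, then $\mu_w=0$.
\end{lemma}

\begin{proof}
We label the models so that $\Lambda_1\ge\Lambda_2$ at the given scale. Let $C_0\ge1$ be a large constant. The constants in the conditions that we impose on $C_0$ below do not depend on $C_0$.

\emph{Step 1: reproducing functions.} Let $B'$ be a ball of a given constant radius inside the unit ball of $\R^{d-1}$, and let $|\xi_0|\le1$. Multiplying a translate of a fixed smooth bump by a polynomial of degree less than $N$, and inverting the Gram matrix of the monomials, we obtain a function $\chi_{B',\xi_0}$ that reproduces at $\xi_0$ and is supported in the interior of $B'$. It depends continuously on $\xi_0$, and its derivatives up to order $N$ are $O(1)$, uniformly in $\xi_0$ and in the position of $B'$. We write $\chi$ for this function when $B'$ is the unit ball and $\xi_0=0$.

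\emph{Step 2: averages for one model.} Suppose that $\Lambda_i>C_0$. By Lemma~\ref{lem:radii}(ii), we have $15b_i\le c_0m_i$ if $C_0$ is large. Let $X_i$ be the map of Proposition~\ref{prop:frozen} for $T_i$. For $g\in\cG_\delta(\sa_i)$, write $\varphi_i:=\Delta_wg^{T_i}$. Since $\eta N=R\ge\gamma_i$, the error in Corollary~\ref{cor:leaf} at any radius between $w$ and $b_i$ is at most a constant times
\begin{equation}\label{eq:leaferror}
(m_iw)^{\gamma_i}(b_i/m_i)^N\le\tau\Lambda_i^{\gamma_i-\eta N}\le\tau .
\end{equation}
Define a signed measure by
\[
\mu^{(i)}(\varphi):=\int\varphi\bigl(X_i(r\xi,0)\bigr)\chi(\xi)\dd\xi .
\]
It is supported in $\{T_i=0\}\cap B(0,5r)$. It satisfies \eqref{eq:growth}, because the points $X_i(r\xi,0)$ and $X_i(r\tilde\xi,0)$ are at distance at least $r|\xi-\tilde\xi|$. By \eqref{eq:leaferror},
\begin{equation}\label{eq:own}
|\mu^{(i)}(\varphi_i)-\varphi_i(0)|\lesssim\tau .
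\end{equation}

\emph{Step 3: at most one model matters.} If $\Lambda_1\le C_0$, let $\mu_w:=0$. Then \eqref{eq:bias} follows from Lemma~\ref{lem:radii}(iii). If $\Lambda_1>C_0\ge\Lambda_2$, let $\mu_w:=\mu^{(1)}$. Then \eqref{eq:bias} follows from \eqref{eq:own} and Lemma~\ref{lem:radii}(i) for the first model, and from Lemma~\ref{lem:radii}(iii) for the second.

In the remaining steps, $\Lambda_2>C_0$. Let
\[
b:=b_2=r\Lambda_2^{2\eta}\le b_1,\qquad m:=m_1\wedge m_2 .
\]
By Lemma~\ref{lem:radii}(ii),
\begin{equation}\label{eq:small}
b/m\le\min\{(w/m)^\eta,\ C_0^{-\eta}\}.
\end{equation}
The measures constructed below are supported in $B(0,15b)$. By Lemma~\ref{lem:radii}(i), it suffices to verify \eqref{eq:growth} and to show that $|\mu_w(\varphi_i)-\varphi_i(0)|\lesssim\tau$ for $i=1,2$.

\emph{Step 4: the phase.} For $|x'|\le b$, $|s|\le2b$ and $|\xi|\le1$, let
\[
U(x',s):=\frac{T_2(X_1(x',s))}{m_2},\qquad q_s(\xi):=\frac{U(b\xi,s)}w,\qquad Q:=\max_{|\xi|\le1}|\nabla q_0(\xi)| .
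\]
By Proposition~\ref{prop:frozen}(i) and the chain rule, $U(0)=0$, $|\nabla U(0)|=1$ and $|D^jU|\lesssim m^{1-j}$ for $1\le j\le N+2$. Hence $|D^jq_0|\lesssim(b/m)^jm/w$, which is $O(1)$ for $j\in\{N,N+1\}$ by \eqref{eq:small}. The Taylor polynomial of $q_0$ of degree $N-1$ therefore has gradient $O(Q+1)$ on the unit ball. Since all norms on polynomials of bounded degree are equivalent, we obtain the first of the bounds
\begin{equation}\label{eq:q}
|D^jq_0|\lesssim Q+1,\qquad|D^j(q_s-q_0)|\lesssim\frac bm\cdot\frac{|s|}w\qquad(1\le j\le N+1).
\end{equation}
The second follows from $|\partial_sD_\xi^jq_s|\lesssim(b/m)^j/w$.

Let $\Psi_0,\dots,\Psi_N$ be the functions of Proposition~\ref{prop:frozen}(ii) for $\varphi_2$. For fixed $s$, set $H_k(\xi,\zeta):=\Psi_k(X_1(b\xi,s)/m_2,\zeta)$. The derivatives of $\xi\mapsto X_1(b\xi,s)/m_2$ are bounded. Thus
\begin{equation}\label{eq:H}
\varphi_2(X_1(b\xi,s))=H_0(\xi,q_s(\xi)),\qquad\partial_\zeta H_k=H_{k-1},\qquad|D^jH_k|\lesssim\tau\Lambda_2^{\gamma_2}\quad(j,k\le N).
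\end{equation}

\emph{Step 5: level sets that stay close.} Suppose that $Q\le\Lambda_2^\eta$, and let $\mu_w:=\mu^{(1)}$. The first model is covered by \eqref{eq:own}. By \eqref{eq:q} and \eqref{eq:H}, the derivatives of order $N$ of $\xi\mapsto\varphi_2(X_1(b\xi,0))$ are $O(\tau\Lambda_2^{\gamma_2+\eta N})$. Since $r/b=\Lambda_2^{-2\eta}$, those of $\xi\mapsto\varphi_2(X_1(r\xi,0))$ are $O(\tau\Lambda_2^{\gamma_2-\eta N})=O(\tau)$. As $\chi$ reproduces at $0$, we conclude that $|\mu^{(1)}(\varphi_2)-\varphi_2(0)|\lesssim\tau$.

\emph{Step 6: level sets that cross.} From now on, $Q>\Lambda_2^\eta\ge1$. Let $\mathbf e$ be the direction of $\nabla q_0$ at a point where $|\nabla q_0|=Q$, and write $\partial_{\mathbf e}$ for the derivative in $\xi$ in this direction. Since $|D^2q_0|\lesssim Q$, there is a ball $B'$ of constant radius inside the unit ball on which $\partial_{\mathbf e}q_0\ge Q/2$. By \eqref{eq:small} and \eqref{eq:q}, if $C_0$ is large, then
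\begin{equation}\label{eq:cross}
\partial_{\mathbf e}q_s\ge Q/4,\qquad|D^jq_s|\lesssim Q\quad(1\le j\le N+1)
\end{equation}
on $B'$, whenever $|s|\le\min\{2b,4wQ\}$.

Let $x\in\{T_2=0\}\cap B(0,5r)$. If $C_0$ is large, then $5r\le b$. By Proposition~\ref{prop:frozen}(i), we can write $x=X_1(b\xi_x,s_x)$ with $|\xi_x|\le1$ and $|s_x|\le2b$. We claim that $|s_x|\le4wQ$, so that \eqref{eq:cross} holds for $s=s_x$.
\begin{itemize}
\item If $|\partial_sU(0)|\ge1/2$, then $|\partial_sU|\ge1/4$ throughout, because $|D^2U|\lesssim1/m$ and $b/m$ is small. Since $U(b\xi_x,s_x)=0$ and $|U(b\xi_x,0)|=w|q_0(\xi_x)|\le wQ$, the claim follows.
\item Otherwise $|\nabla_{x'}U(0)|\ge1/2$. Then $Q\ge b/(2w)$, and $|s_x|\le2b\le4wQ$.
\end{itemize}
For each such $x$, including $x=0$, define
\[
\pi_x(\varphi):=\int\varphi\bigl(X_1(b\xi,s_x)\bigr)\chi_{B',\xi_x}(\xi)\dd\xi .
\]
This measure is supported in $B(0,15b)$ and satisfies \eqref{eq:growth}, since $b\ge r$. By Corollary~\ref{cor:leaf} and \eqref{eq:leaferror},
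\begin{equation}\label{eq:keep}
|\pi_x(\varphi_1)-\varphi_1(x)|\lesssim\tau .
\end{equation}

\emph{Step 7: cancellation of the second model.} Let $q:=q_{s_x}$. Let $\tilde H_k$ stand for $H_k$ or for one of its derivatives in $\xi$, the same derivative for all $k$. For a smooth $\vartheta$ supported in the interior of $B'$, integration by parts gives
\[
\int\tilde H_{k}(\xi,q(\xi))\,\vartheta\dd\xi
=-\int\tilde H_{k+1}(\xi,q(\xi))\,\partial_{\mathbf e}\Bigl(\frac\vartheta{\partial_{\mathbf e}q}\Bigr)\dd\xi
-\int(\partial_{\mathbf e}\tilde H_{k+1})(\xi,q(\xi))\,\frac\vartheta{\partial_{\mathbf e}q}\dd\xi .
\]
Both terms on the right have the form of the term on the left, with $k+1$ in place of $k$. By \eqref{eq:cross}, the derivatives of $1/\partial_{\mathbf e}q$ up to order $N$ are $O(1/Q)$. Hence, for $1\le j\le N$, the $C^{j-1}$ norms of the two new weights are $O(1/Q)$ times the $C^j$ norm of $\vartheta$. We start from $H_0$ and $\vartheta=\chi_{B',\xi_x}$ and apply the identity $N$ times. With \eqref{eq:H}, this yields
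\begin{equation}\label{eq:kill}
|\pi_x(\varphi_2)|\lesssim\tau\Lambda_2^{\gamma_2}Q^{-N}\le\tau\Lambda_2^{\gamma_2-\eta N}\le\tau .
\end{equation}

\emph{Step 8: the Boolean sum.} In the crossing case, let
\[
\mu_w:=\pi_0+\mu^{(2)}-\int\pi_x\dd\mu^{(2)}(x).
\]
Each of the three terms satisfies \eqref{eq:growth}; for the last one, we use $|\mu^{(2)}|(\R^d)\lesssim1$. By \eqref{eq:own}, \eqref{eq:keep} and \eqref{eq:kill},
\begin{align*}
\mu_w(\varphi_1)-\varphi_1(0)&=\{\pi_0(\varphi_1)-\varphi_1(0)\}+\int\{\varphi_1(x)-\pi_x(\varphi_1)\}\dd\mu^{(2)}(x)=O(\tau),\\
\mu_w(\varphi_2)-\varphi_2(0)&=\{\mu^{(2)}(\varphi_2)-\varphi_2(0)\}+\pi_0(\varphi_2)-\int\pi_x(\varphi_2)\dd\mu^{(2)}(x)=O(\tau).
\end{align*}
In all cases, $\mu_w$ depends only on $\sa_1$, $\sa_2$, $t$ and $w$, and not on $g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:common}}
With the measures of Lemma~\ref{lem:average}, let
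\[
\nu_w(y):=w^{-d}\int\psi\Bigl(\frac{y-x}w\Bigr)\dd\mu_w(x),\qquad
\nu:=h^{-d}K(\cdot/h)+\sum_w\nu_w .
\]
The sum is finite, since neither model is active for $w<\lambda_1\wedge\lambda_2$. If $t_0$ is small, then $h\le1/16$, and $\nu$ is supported in the unit ball. By \eqref{eq:growth} and \eqref{eq:radii},
\[
\|\nu_w\|_1\lesssim1,\qquad
\|\nu_w\|_\infty\lesssim\frac1{wr_w^{d-1}}=\sigma_w^2h^{-d},\qquad
\|\nu_w\|_2\le(\|\nu_w\|_1\|\nu_w\|_\infty)^{1/2}\lesssim\sigma_wh^{-d/2}.
\]
Since $\sum_w\sigma_w\lesssim1$, we obtain $\|\nu\|_2^2+\|\nu\|_\infty\lesssim h^{-d}=t^{-\kappa}$. Finally, $\int\nu_wg=\mu_w(\Delta_wg)$. By \eqref{eq:LP} and \eqref{eq:bias},
\[
\Bigl|\int\nu g-g(0)\Bigr|\le\sum_w|\mu_w(\Delta_wg)-\Delta_wg(0)|\lesssim t\sum_w\sigma_w\lesssim t .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $(\gamma,\beta)\in\Theta$ and $g=f\circ G\in\cG(\gamma,\beta)$. We take $n_0\ge3$ so large that $t_{\sa}\le t_0$ for all $\sa\in\mathcal A_n$.

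\emph{Step 1: a correct model.} Round $\gamma$ and $\beta$ down to grid values $\gamma^\star$ and $\beta^\star$. Then $f\in\cH_1^{\gamma^\star}(L')$ and $G\in\cH_d^{\beta^\star}(L')$. Since $\kappa$ is Lipschitz on $\Theta$ and the grid has mesh $1/\log n$, we have $\rho_n(\gamma^\star,\beta^\star)\lesssim\rho_n(\gamma,\beta)$. For $x\in\mathcal X_n$, round the Taylor coefficients of $G(x+\cdot)-G(x)$ toward zero to multiples of $n^{-R}$. This gives a model $\sa^\star=\sa^\star(x)\in\mathcal A_n$ with smoothness $(\gamma^\star,\beta^\star)$ and $g(x+\cdot)\in\cG_{n^{-R}}(\sa^\star)$.

For a pair with $t_{\sa}\le t_{\sa'}$, the exponent $\kappa$ of Theorem~\ref{thm:common} is that of $\sa'$. Hence $t_{\sa'}^{2+\kappa}=\log n/n$, $h^d=t_{\sa'}^\kappa\ge1/n$ and $\delta\ge n^{-R}$. The theorem gives
\[
|\E_gZ_{\sa,\sa'}(x)-g(x)|\le Ct_{\sa'}\qquad\text{whenever }\sa^\star(x)\in\{\sa,\sa'\}.
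\]

\emph{Step 2: the noise.} The statistic $Z_{\sa,\sa'}(x)$ is normal with variance
\[
\|\nu_{\sa,\sa'}\|_2^2/n\lesssim t_{\sa'}^{-\kappa}/n=t_{\sa'}^2/\log n .
\]
There are at most $n^C$ triples $(\sa,\sa',x)$. By a union bound, if $A$ is a large enough constant, then with probability at least $1-1/n$,
\begin{equation}\label{eq:event}
|Z_{\sa,\sa'}(x)-g(x)|\le At_{\sa'}\qquad\text{for all triples with }\sa^\star(x)\in\{\sa,\sa'\}.
\end{equation}

\emph{Step 3: selection.} Suppose that \eqref{eq:event} holds, and fix $x\in\mathcal X_n$. Then $g(x)\in I_{\sa^\star}(x)$. The selected model $\hat\sa$ therefore exists and satisfies $t_{\hat\sa}\le t_{\sa^\star}$. Every point of $I_{\hat\sa}(x)$ is within $At_{\sa^\star}$ of $Z_{\hat\sa,\sa^\star}(x)$, which is within $At_{\sa^\star}$ of $g(x)$. Since $|g|\le L$, clipping does not increase the error. Thus
\[
|\hat g(x)-g(x)|\le2At_{\sa^\star}\lesssim\rho_n(\gamma,\beta).
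\]
The function $g$ is H\"older continuous with exponent $R^{-2}$ and a bounded constant, so passing from the grid to $[-1,1]^d$ adds $O(1/n)$. If \eqref{eq:event} fails, the loss is at most $2L$. The risk is therefore $O(\rho_n(\gamma,\beta)+1/n)=O(\rho_n(\gamma,\beta))$. \qed

\subsection{Proof of Remark~\ref{rem:regression}}\label{app:regression}
In the lower bound, the divergence becomes $4^{-d}n\|g_j-g_0\|_2^2/2$, and the rest is unchanged. In the upper bound, the new statistics have the same means as before. For $\nu=\nu_{\sa,\sa'}$ and $k\ge2$, we have $\E|\nu(U_1-x)Y_1|^k\le C^kk!\,\|\nu\|_2^2\|\nu\|_\infty^{k-2}$. By Bernstein's inequality and a union bound, with probability at least $1-1/n$ all deviations from the means are at most a constant times
\[
\|\nu\|_2\Bigl(\frac{\log n}n\Bigr)^{1/2}+\|\nu\|_\infty\frac{\log n}n\lesssim t_{\sa'}+t_{\sa'}^2 .
\]
Hence \eqref{eq:event} holds with the same probability. \qed

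\section{Proof of Theorem~\ref{thm:regular}}
We choose $R$ with $(\gamma,\beta)\in\Theta$. Constants may now depend on $\underline m$.

\emph{The lower bound.} In Steps~2 and~3 of Appendix~\ref{app:lower}, we have $\partial_1G_0\ge c_1/2$ on $[-1,1]^d$ and $|\nabla(G_j-G_0)|\lesssim\varrho^{\beta-1}$, which tends to zero. For $\underline m\le c_1/4$ and large $n$, these hypotheses belong to $\cG^{\rm reg}(\gamma,\beta,\underline m)$. Step~1 of that appendix gives the lower bound with $\max\{\kappa_1,\kappa_2\}=\kappa^\circ$.

\emph{The upper bound.} We first show that Theorem~\ref{thm:common} holds with $\kappa^\circ$ in place of $\kappa$ for two models with smoothness $(\gamma,\beta)$ and slopes at least $\underline m/2$. The third inequality in \eqref{eq:three} was used only to prove parts (ii) and (iii) of Lemma~\ref{lem:radii} for active models. We prove these directly.

For (ii), we have $b/m\lesssim\lambda^{1/R}$ by \eqref{eq:b}. Since $w\ge\lambda$ and $\Lambda\lesssim u^2\le\lambda^{-2}$,
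\[
\min\{(w/m)^\eta,\ \Lambda^{-\eta}\}\gtrsim\lambda^{2\eta}.
\]
As $2\eta<1/R$, part (ii) holds if $t_0$ is small. For (iii), Lemma~\ref{lem:size} gives $|\Delta_wg|\lesssim w^\gamma=\tau\Lambda^\gamma/m^\gamma\lesssim\tau\Lambda^\gamma$. Lemma~\ref{lem:average} and Theorem~\ref{thm:common} now follow as before.

We run Algorithm~\ref{alg} with these kernels and with $t_{\sa}:=\rho_n^\circ$, over the models $(\gamma,\beta,T)$ whose coefficients are multiples of $n^{-R}$ and whose slope is at least $\underline m/2$. For $g\in\cG^{\rm reg}(\gamma,\beta,\underline m)$ and large $n$, the rounded Taylor polynomial of $G$ at each grid point has such a slope. The proof of Theorem~\ref{thm:upper} therefore applies and bounds the risk by $C\rho_n^\circ$. \qed

\end{document}

% Correction to Section 6.2: its opening contains a stray fragment. Delete everything from "For $\be" through "carefully: for" and write "For" instead, so that the subsection begins: "For $\beta>\max\{2,\gamma\}$, earlier results give two upper bounds."
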